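\documentclass{llncs}
\usepackage{times}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title{Ordering Constraints Parameterized Above Average: Linear Kernels and Single-Exponential Time for Every Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An instance of \textsc{Max-$r$-Ordering-AA} consists of weighted constraints $v_1<\cdots<v_\ell$ with $\ell\le r$ and a parameter $k$. The question is whether some linear ordering of the variables satisfies weight at least $k$ more than a random ordering does in expectation. Kim and Williams (2011) obtained a kernel with $O(k)$ variables and running time single-exponential in $k$ for $r\le 3$. For larger $r$, the best known kernel, due to Makarychev, Makarychev and Zhou (2015), has $O(k^2)$ variables. We show that for every fixed $r$ the problem has a kernel with $O(k)$ variables and can be decided in time $2^{O(k)}$ plus a polynomial. Under the Exponential Time Hypothesis this running time is optimal. Under the same hypothesis it cannot be derived from the number of variables alone, as instances of arity four on $n$ variables cannot be solved in time $2^{o(n\log n)}$.

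Our main theorem says that the optimum exceeds the average by $\Omega(\sum_v\log(d_v+1))$, where $d_v$ is the number of variables whose order relative to $v$ matters. We prove it by applying the sum-free set argument of Crowston et al. (2011) at logarithmically many scales. The sum-free set argument also gives a single-exponential algorithm for constraint satisfaction above average under global cardinality constraints over any fixed domain, improving and extending a result of Chen and Zhou (2017).
\end{abstract}

\pagestyle{plain}

\section{Introduction}\label{sec:intro}

\noindent{\bf 1.1 Max-$r$-Ordering-AA.}
{\sc Maximum Acyclic Subgraph} and {\sc Betweenness} are the best known examples of ordering constraint satisfaction problems. In such a problem we have a set $V$ of $n$ variables and a list of constraints. Constraint $j$ is a tuple $(v_1,\ldots,v_{\ell_j})$ of at most $r$ distinct variables with a positive integral weight $w_j$, and a linear ordering $\pi$ of $V$ satisfies it if $v_1<\cdots<v_{\ell_j}$ in $\pi$. A predicate that accepts several orders of its variables is represented by one constraint for each accepted order. Let $f(\pi)$ be the total weight of the constraints satisfied by $\pi$.

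A uniformly random ordering has expected value $\E f=\sum_j w_j/\ell_j!$. This lower bound on $\max f$ is tight, as one sees by taking all orders of one tuple with equal weights. Moreover, under the Unique Games Conjecture, no polynomial-time algorithm improves on the approximation ratio of a random ordering by a constant \cite{GHMRC} (see \cite{Mak26} for recent work on nearly satisfiable instances). It is therefore natural to take the gain over $\E f$ as a parameter.
\begin{quote}
{\sc Max-$r$-Ordering-AA}\\
\emph{Instance:} A set $V$, weighted ordering constraints on at most $r$ variables each, and a positive integer $k$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Is $\max f\ge \E f+k$?
\end{quote}

Kernels with $O(k^2)$ variables were found for $r=2$ by Gutin, Kim, Szeider and Yeo \cite{GKSY}, for {\sc Betweenness} by Gutin, Kim, Mnich and Yeo \cite{GKMY}, and for $r=3$ by Gutin, van Iersel, Mnich and Yeo \cite{GIMY}. Kim and Williams \cite{KW} reduced the number of variables to $O(k)$ for $r\le3$. Since these arities admit dynamic programming over subsets \cite{BFKKT}, the running time is then single-exponential in $k$. For arbitrary fixed $r$, Makarychev, Makarychev and Zhou \cite{MMZ} proved that the problem is fixed-parameter tractable, by giving a kernel with $O(k^2)$ variables. The exponent in the resulting running time is at least quadratic in $k$.

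To our knowledge, it has remained open whether either bound of Kim and Williams holds for any $r\ge 4$. There are two obstacles. First, the kernel of \cite{MMZ} is obtained by showing that $\max f-\E f$ is at least a constant times the standard deviation of $f$, and the standard deviation may be only of order $\sqrt n$. Second, Kim and Gon\c{c}alves \cite{KG} proved that for $r\ge4$ the maximum cannot be computed in time $2^{o(n\log n)}$ unless the Exponential Time Hypothesis (ETH) fails. Hence a linear bound on the number of variables gives, by itself, only time $2^{O(k\log k)}$.

\vspace{3mm}
\noindent{\bf 1.2 Main Results and Organization.}
We prove both bounds for every fixed $r$. Theorem \ref{thm:kernel} gives a kernel of polynomial size with $2^{O(r\log r)}k$ variables. Theorem \ref{thm:alg} gives a deterministic algorithm with running time $2^{O(k)}$ plus a polynomial in the input size, and shows that $2^{o(k)}$ is impossible under ETH.

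The algorithm rests on an inequality. The \emph{maximum excess} of $f$ is $\ex(f)=\max f-\E f$. The \emph{swap graph} $G_f$ has vertex set $V$, and $uv$ is an edge if there is an ordering in which $u$ and $v$ are consecutive and exchanging them changes $f$. Let $d_v$ be the degree of $v$ in $G_f$. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:main}
\sum_{v\in V}\log_2(d_v+1)\le C_r\,\ex(f),
\end{equation}
where $C_r$ depends only on $r$. The value of $f$ is determined by the acyclic orientation that an ordering induces on $G_f$, and there are at most $\prod_v(d_v+1)$ such orientations. So either the answer is {\sc Yes}, or it suffices to inspect $2^{C_rk}$ orderings.

Section \ref{sec:boxes} shows how to gain a constant for each relevant variable by dividing the variables into a bounded number of consecutive blocks. Section \ref{sec:process} shows that, when this step is repeated inside the blocks, a variable $v$ stays relevant for $\Omega(\log (d_v+1))$ steps with constant probability. Theorems \ref{thm:main}--\ref{thm:alg} are proved in Section \ref{sec:ordering}. Section \ref{sec:card} treats constraint satisfaction under global cardinality constraints. There Chen and Zhou \cite{CZ} reduced the Boolean case to $O(k^2)$ variables, and we obtain $O(k)$ variables over every fixed domain. Open problems are collected in Section \ref{sec:open}.

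\vspace{3mm}
\noindent{\bf 1.3 Ideas from Earlier Work.}
All our gains over the average come from the argument that Crowston, Fellows, Gutin, Jones, Rosamond, Thomass\'e and Yeo \cite{CFG} devised for linear equations over $\mathbb F_2$. They write a vector of large weight as a sum of equations that cannot be shortened. The summands then form a sum-free set, so they can be satisfied without biasing any other equation. Lemma \ref{lem:sumfree} is their bound, with the number of relevant variables in place of the rank.

Replacing an ordering by a bounded number of blocks encoded in bits is a known device \cite{GIMY,GZ}. Our use of maximal nonvanishing differences resembles the use of maximal monomials for Boolean functions of low degree, cf.\ \cite{NS}. The processes of Section \ref{sec:process} are relatives of Santha--Vazirani sources \cite{SV}. The bound on the number of acyclic orientations is classical, see \cite{MT}. In Section \ref{sec:card} we use influences of transpositions, as Filmus and Ihringer \cite{FI} did for Boolean functions on the slice. What is new is the iteration over scales, together with Lemmas \ref{lem:survive} and \ref{lem:long}, which show that the gains at coarse scales do not destroy those at finer ones.

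\vspace{3mm}
\noindent{\bf 1.4 Terminology.}
We write $|{\cal I}|$ for the size of an instance $\cal I$, with weights in binary. A parameterized problem is \emph{fixed-parameter tractable} if it can be decided in time $h(k)|{\cal I}|^{O(1)}$ for some function $h$. A \emph{kernel} is an equivalent instance, computable in polynomial time, whose size and parameter are bounded in terms of $k$. ETH asserts that, for some $\varepsilon>0$, {\sc 3-Sat} on $n$ variables cannot be solved in time $O(2^{\varepsilon n})$. Throughout, $r\ge2$ is fixed, and implied constants may depend on $r$ unless the dependence is displayed.

\section{Sum-Free Sets, Boxes and Active Sets}\label{sec:boxes}

Every function $F:\{-1,1\}^m\to\mathbb R$ has a unique Fourier expansion $F=\sum_{a\in\mathbb F_2^m}\hat F(a)\chi_a$, where $\chi_a(\sigma)=\prod_{i:a_i=1}\sigma_i$. Its mean is $\hat F(0)$, and its \emph{degree} is the largest Hamming weight of a vector $a$ with $\hat F(a)\ne0$.

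\begin{lemma}[cf.\ \cite{CFG}]\label{lem:sumfree}
Let $F:\{-1,1\}^m\to\mathbb R$ have degree at most $d$ and depend on at least $N$ of its variables. Suppose that $|\hat F(a)|\ge w$ for every $a$ in $M=\{a\ne0:\hat F(a)\ne0\}$, where $w>0$. Then $\max F\ge\E F+wN/(2d)$.
\end{lemma}
\begin{proof}
Assume that $N\ge1$. If $F$ depends on $\sigma_i$, then some vector of $M$ has a 1 in position $i$, and hence so do half of the vectors in the span of $M$. Thus the span contains a vector $u$ of weight at least $N/2$. Write $u=a^1+\cdots+a^s$ with $a^i\in M$ and $s$ minimum. Then $s\ge N/(2d)$.

No sum of two or more of the $a^i$ lies in $M\cup\{0\}$, since otherwise the expression could be shortened. So the $a^i$ are linearly independent and span no other vector of $M$. Choose $\sigma$ uniformly among the solutions of $\chi_{a^i}(\sigma)=\mathrm{sign}\,\hat F(a^i)$, $i=1,\ldots,s$. Each $\chi_a$ with $a$ outside the span of the $a^i$ has mean zero on this set. Hence $F(\sigma)$ has expectation $\hat F(0)+\sum_i|\hat F(a^i)|\ge\E F+sw$.\qed
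\end{proof}

A function on the orderings of $V$ is \emph{$r$-local} if it is a sum of integer-valued terms, each determined by the relative order of at most $r$ variables. The objective function $f$ is $r$-local. We fix the constants
\[
b=\lceil\log_2(r^2+2r)\rceil,\qquad B=2^b,\qquad \beta=3^{-b},\qquad \gamma=\frac1{2rb\cdot r!\cdot 6^{rb}}.
\]

A point $x\in\mathbb R^V$ with distinct coordinates defines an ordering, so we may evaluate an $r$-local function $g$ at $x$. Only such points will be considered. A \emph{box} is a product $Q=\prod_{v\in V}I_v$ of nonempty bounded open intervals, any two of which are equal or disjoint. Let $\bar g(Q)$ be the mean of $g$ over $Q$. In particular, $\bar g((0,1)^V)=\E g$.

Cut each $I_v$ into $B$ open \emph{parts} of equal length, numbered from left to right. A \emph{labelling} is a vector $y\in\{1,\ldots,B\}^V$, and $Q_y$ is the box obtained by replacing each $I_v$ with its part number $y_v$. The average of $\bar g(Q_y)$ over all $y$ is $\bar g(Q)$.

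Let $S\subseteq V$, $x\in Q$ and $z\in\prod_{u\in S}I_u$, where all the coordinates of $x$ and $z$ are distinct. For $T\subseteq S$, let $x^T$ be obtained from $x$ by replacing $x_u$ with $z_u$ for each $u\in T$. Put
\[
\Delta_Sg(x,z)=\sum_{T\subseteq S}(-1)^{|T|}g(x^T).
\]
We call $S$ \emph{active} (for $g$ in $Q$) if $\Delta_Sg(x,z)\neq0$ for some such $x$ and $z$. A variable $v$ is \emph{relevant} if $\{v\}$ is active. The empty set is active if and only if $g$ is not identically zero on $Q$. A set that is active in $Q_y$ is also active in $Q$.

\begin{lemma}\label{lem:active}
Let $g$ be $r$-local and let $Q$ be a box.
\begin{enumerate}
\item[(a)] Active sets have at most $r$ elements, and their subsets are active.
\item[(b)] If $w\notin S$ and $S\cup\{w\}$ is not active, then $\Delta_Sg(x,z)$ does not change when $x_w$ is moved within $I_w$.
\item[(c)] If $S$ is an inclusion-maximal active set, then $\Delta_Sg(x,z)$ depends only on the relative order of the $2|S|$ numbers $x_u,z_u$ with $u\in S$.
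\end{enumerate}
\end{lemma}
\begin{proof}
A term of $g$ that does not involve some variable of $S$ contributes zero to $\Delta_Sg$, so active sets have at most $r$ elements. For $w\notin S$, the quantity $\Delta_{S\cup\{w\}}g$ is the difference between the values of $\Delta_Sg$ before and after $x_w$ is moved to $z_w$. This gives (b) and the rest of (a).

For (c), part (b) lets us move the coordinates outside $S$ one at a time, so $\Delta_Sg$ depends only on the $2|S|$ numbers. Two choices of these numbers with the same relative order are related by an increasing bijection of $\mathbb R$ that maps each $I_v$ onto itself. Applying this bijection to all coordinates changes no value of $g$.\qed
\end{proof}

\begin{lemma}\label{lem:witness}
Let $S$ be an inclusion-maximal active set for an $r$-local function $g$ in $Q$. There are $2|S|$ distinct labels $a_u,a'_u$ ($u\in S$) such that, for every choice of labels outside $S$,
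\[
\sum_{T\subseteq S}(-1)^{|T|}\,\bar g(Q_{y(T)})\ne0 .
\]
Here $y(T)$ extends the chosen labels by $a'_u$ for $u\in T$ and by $a_u$ for $u\in S\setminus T$.
\end{lemma}
\begin{proof}
Take $x,z$ with $\Delta_Sg(x,z)=\kappa\ne0$. Let $a_u$ and $a'_u$ be the ranks of $x_u$ and $z_u$ among the $2|S|\le B$ numbers in Lemma \ref{lem:active}(c). Now choose a new $x$ uniformly in $Q_{y(\emptyset)}$ and, independently, each new $z_u$ uniformly in part $a'_u$ of $I_u$. As the intervals are equal or disjoint, the $2|S|$ numbers have the same relative order as before. Hence $\Delta_Sg(x,z)=\kappa$ almost surely. Since $x^T$ is uniform in $Q_{y(T)}$, taking expectations shows that the sum equals $\kappa$.\qed
\end{proof}

The next lemma provides the gain at one scale. It is important that the gain is achieved while every label keeps a constant probability.

\begin{lemma}\label{lem:gain}
Let $f$ be $r$-local with $N$ relevant variables in a box $Q$. There is a random labelling $y$ with independent coordinates, each taking every value with probability at least $\beta$, such that $\E\,\bar f(Q_y)\ge\bar f(Q)+\gamma N$.
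\end{lemma}
\begin{proof}
Encode each label by $b$ signs, and regard $F(y)=\bar f(Q_y)$ as a function on $\{-1,1\}^{bn}$. At a uniform point of a box, the relative order of $\ell\le r$ given variables is uniform over a set of orders whose size divides $\ell!$. Thus $r!F$ is a sum of integer-valued functions of at most $rb$ signs each. Consequently, $F$ has degree at most $rb$ and its Fourier coefficients are multiples of $1/(r!\,2^{rb})$.

Each relevant variable $v$ lies in a maximal active set, so $F$ depends on $y_v$ by Lemma \ref{lem:witness}. Hence $F$ depends on at least $N$ signs.

For $\sigma\in\{-1,1\}^{bn}$, let $H(\sigma)$ be the expectation of $F$ when each sign independently agrees with the corresponding sign of $\sigma$ with probability $2/3$. Then $\hat H(a)=3^{-|a|}\hat F(a)$, where $|a|$ is the weight of $a$. So $H$ has the same mean and the same Fourier support as $F$, and its nonzero coefficients are at least $1/(r!\,6^{rb})$ in absolute value. Lemma \ref{lem:sumfree} gives a $\sigma$ with $H(\sigma)\ge\bar f(Q)+\gamma N$. The distribution associated with this $\sigma$ is as required.\qed
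\end{proof}

\section{Splitting Processes}\label{sec:process}

A \emph{splitting process} is a random sequence of boxes $Q^0,Q^1,\ldots$ in which $Q^0$ is fixed and $Q^{i+1}=(Q^i)_{y}$ for a random labelling $y=y^i$. We require that, given the past, the coordinates of $y^i$ are independent and each takes every value with probability at least $\beta$. Subject to this, their distributions may depend on the past in any way.

We first show that such a process cannot force a nonzero local function to vanish. The bound does not depend on the number of steps. Put $\eta=\beta^{r^2+2r}/2$ and $p=\eta^{r+1}$.

\begin{lemma}\label{lem:survive}
Let $g$ be $r$-local and not identically zero on $Q^0$. For every splitting process and every $L\ge0$, with probability at least $p$ the function $g$ is not identically zero on $Q^L$.
\end{lemma}
\begin{proof}
Call a box \emph{dead} if $g$ is identically zero on it, and \emph{live} otherwise. For $0\le D\le r$, call a live box \emph{$D$-good} if there is a set $Z\subseteq V$ with $|Z|\le r(r-D)$ such that every active set has at most $D$ elements outside $Z$. Every live box is $r$-good, with $Z=\emptyset$. It therefore suffices to prove, by induction on $D$, that a process starting in a $D$-good box is live at any given time $L$ with probability at least $\eta^{D+1}$.

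We may assume that $L\ge1$. Let $Z$ be a set showing that $Q^0$ is $D$-good. The same $Z$ works for every later live box. We say that $Z$ is \emph{separated} in a box if the intervals of its members are pairwise disjoint. This property also passes to later boxes.

\medskip\noindent{\bf Claim 1.}
\emph{With probability at least $\beta^{r^2+r}$, the box $Q^1$ is live and $Z$ is separated in it.}

\smallskip
Take a maximal active set $S$ in $Q^0$ and labels $a_u,a'_u$ as in Lemma \ref{lem:witness}. Give the members of $Z\setminus S$ distinct labels that differ from all of these, which is possible as $B\ge 2r+r^2$. Whatever the labels outside $S\cup Z$ are, Lemma \ref{lem:witness} shows that one of the labellings $y(T)$ gives a live box. In this box $Z$ is separated. Given the labels outside $S\cup Z$, the process chooses this labelling with probability at least $\beta^{|S\cup Z|}$. The claim follows.

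\medskip\noindent{\bf Claim 2.}
\emph{Suppose that the current box $Q$ is live and that $Z$ is separated in it. If $D=0$, then the next box is live. If $D\ge1$, then, given the past,}
\[
\Pr[\mbox{the next box is $(D-1)$-good}]\ge\beta^r\Pr[\mbox{the next box is dead}].
\]

Among the active sets $S$ in $Q$ for which $|S\setminus Z|$ is largest, choose an inclusion-maximal one. It is a maximal active set. Put $T=S\setminus Z$, so that $|T|\le D$.

Suppose that $Q_y$ is dead. Change $y$ on $T$ only, to a labelling $y'$ in which any two members of $S$ that share an interval of $Q$ have the same label. This can be done because no two members of $Z$ share an interval. Every relative order of the numbers $x_u,z_u$ ($u\in S$) that occurs in $Q$ also occurs in $Q_{y'}$. By Lemma \ref{lem:active}(c), $S$ is active in $Q_{y'}$, and so $Q_{y'}$ is live. In particular $y'\neq y$ and $T\ne\emptyset$, which settles the case $D=0$.

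We next show that every active set in $Q_{y'}$ has fewer than $|T|$ elements outside $Z\cup T$. Otherwise, by Lemma \ref{lem:active}(a), there is a set $R$ of size $|T|$, disjoint from $Z\cup T$, with $\Delta_Rg(x,z)\ne0$ for some $x,z$ chosen in $Q_{y'}$. For each $w\in T$, the set $R\cup\{w\}$ has $|T|+1$ elements outside $Z$, so it is not active in $Q$. By Lemma \ref{lem:active}(b), applied in $Q$, we can move the coordinates $x_w$ ($w\in T$) one at a time into the parts prescribed by $y$ without changing $\Delta_Rg(x,z)$. As $y$ and $y'$ agree outside $T$, the set $R$ is then active in the dead box $Q_y$, a contradiction.

Thus $Z\cup T$ shows that $Q_{y'}$ is $(D-1)$-good. Now condition on the labels outside $T$. If a dead box is possible, then a $(D-1)$-good box has conditional probability at least $\beta^{|T|}\ge\beta^r$. Averaging over these labels proves the claim.

\medskip
Condition on the event in Claim 1. If $D=0$, then all later boxes are live by Claim 2, and we are done. Let $D\ge1$, and stop the process at the first time $i\ge1$ at which $Q^i$ is dead, or $Q^i$ is $(D-1)$-good, or $i=L$. Summing Claim 2 over the steps, we see that stopping at a $(D-1)$-good box is at least $\beta^r$ times as likely as stopping at a dead box. Hence we stop at a live box with probability at least $\beta^r/(1+\beta^r)\ge\beta^r/2$. In that case either $i=L$, or the induction hypothesis applies to the rest of the process. Altogether, $Q^L$ is live with probability at least $\beta^{r^2+r}\cdot(\beta^r/2)\cdot\eta^{D}=\eta^{D+1}$.\qed
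\end{proof}

Let $f$ be $r$-local and let $u\ne v$. For an ordering $\pi$ of $V\setminus\{u\}$, put
\[
f_{uv}(\pi)=f(\pi\mbox{ with $u$ inserted just after }v)-f(\pi\mbox{ with $u$ inserted just before }v).
\]
Only the terms of $f$ that involve both $u$ and $v$ contribute to $f_{uv}$. It is an $r$-local function on the orderings of $V\setminus\{u\}$, and $uv$ is an edge of $G_f$ if and only if $f_{uv}$ is not identically zero.

\begin{lemma}\label{lem:long}
Let $f$ be $r$-local and consider a splitting process with $Q^0=(0,1)^V$. If $j\ge0$ and $d_v\ge\beta^{-j}$, then $v$ is relevant for $f$ in $Q^j$ with probability at least $p^2/2$.
\end{lemma}
\begin{proof}
Let $A$ be the event that $v$ is relevant in $Q^j$. Let $\rho^i_u(a)\ge\beta$ be the probability that $y^i_u=a$, given the past. For each neighbour $u$ of $v$ in $G_f$, define
\[
W_u=\prod_{i=0}^{j-1}\frac{\mathbf 1[y^i_u=y^i_v]}{\rho^i_u(y^i_v)}.
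\]
Given the past and $y^i_v$, the $i$th factors for different $u$ are independent and have mean 1. Hence $\E W_u=1$, and $\E[W_uW_{u'}]=1$ for $u\ne u'$. Also $W_u\le\beta^{-j}$, so $\E[W_u^2]\le\beta^{-j}\le d_v$. The average $W$ of the $d_v$ variables $W_u$ therefore satisfies $\E[W^2]\le2$.

Fix $u$ and consider the probability measure with density $W_u$. Under it, in each of the first $j$ steps, the variables other than $u$ draw their labels by the original rule and $u$ copies the label of $v$. The projections of $Q^0,\ldots,Q^j$ to $\mathbb R^{V\setminus\{u\}}$ then determine these boxes and form the beginning of a splitting process. By Lemma \ref{lem:survive}, with probability at least $p$ the projection of $Q^j$ contains a point $x$ with $f_{uv}(x)\ne0$.

In this event $A$ holds. Indeed, $u$ and $v$ have the same interval in $Q^j$, so we can insert $u$ just after $x_v$ and then move $v$ just past $u$, which changes $f$. Thus $\E[W_u\mathbf 1_A]\ge p$ under the original measure. Averaging over $u$ and using the Cauchy--Schwarz inequality, we get $p^2\le\E[W^2]\Pr[A]\le2\Pr[A]$.\qed
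\end{proof}

\section{Max-$r$-Ordering-AA}\label{sec:ordering}

We are ready to prove inequality (\ref{eq:main}).

\begin{theorem}\label{thm:main}
There is an integer $C_r=2^{O(r^3\log r)}$ such that every $r$-local function $f$ satisfies $\sum_{v}\log_2(d_v+1)\le C_r\,\ex(f)$. Moreover, $G_f$ has at most $\ex(f)/\gamma$ non-isolated vertices.
\end{theorem}
\begin{proof}
Start from $Q^0=(0,1)^V$ and use the distribution from Lemma \ref{lem:gain} at every step. This is a splitting process. If $N_j$ is the number of relevant variables in $Q^j$, then for every $L$,
\[
\max f\ \ge\ \E\,\bar f(Q^L)\ \ge\ \E f+\gamma\sum_{j=0}^{L-1}\E N_j .
\]
Every non-isolated vertex of $G_f$ is relevant in $Q^0$, so $L=1$ gives the second assertion.

Let $t_v$ be the number of integers $j\ge0$ with $\beta^{-j}\le d_v$. Taking $L$ large and applying Lemma \ref{lem:long}, we obtain $\ex(f)\ge(\gamma p^2/2)\sum_vt_v$. The integer $\beta^{-t_v}$ exceeds $d_v$, and hence $\log_2(d_v+1)\le t_v\log_2(3^b)\le2bt_v$. So we may take $C_r=\lceil4b/(\gamma p^2)\rceil$.\qed
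\end{proof}

\begin{remark}
The factor $1/\gamma=2^{O(r\log r)}$ is optimal up to the constant in the exponent. Take $t$ disjoint sets of $r$ variables, and on each of them all orders but one as constraints of weight 1. Then $G_f$ has $rt$ non-isolated vertices and $\ex(f)=t/r!$.
\end{remark}

\begin{remark}
One cannot replace $G_f$ by the graph that joins two variables when they occur in a common term. Let $t$ be even, take variables $u_1,v_1,\ldots,u_t,v_t$, and let $s_i=1$ if $u_i<v_i$ and $s_i=-1$ otherwise. The function $f=-(s_1+\cdots+s_t)^2$ is 4-local, and after expanding the square any two of its $2t$ variables occur in a common term. Yet $\ex(f)=t$. Here $G_f$ is a perfect matching.
\end{remark}

The following lemma lists the algorithmic properties of the swap graph.

\begin{lemma}\label{lem:enum}
For an instance $\cal I$ with objective function $f$, the graph $G_f$ can be computed in polynomial time. Two orderings that agree on every edge of $G_f$ have the same value. An optimal ordering can be found in time $\prod_v(d_v+1)\cdot|{\cal I}|^{O(1)}$.
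\end{lemma}
\begin{proof}
We have $uv\in E(G_f)$ if and only if $\E[f_{uv}^2]>0$. Expanding the square gives polynomially many terms, each involving at most $2r$ variables. So this expectation can be computed exactly in polynomial time.

One ordering can be turned into another by repeatedly exchanging consecutive variables on which the two disagree. If they agree on all edges of $G_f$, then none of these exchanges affects $f$.

For each vector $(e_v)_{v\in V}$ of integers with $0\le e_v\le d_v$, try to build an ordering from left to right as follows. Append any unplaced vertex $v$ that has exactly $e_v$ placed neighbours, and give up if there is none. Return the best ordering completed in this way.

To see that it is optimal, let $\pi$ be an optimal ordering. Call the neighbours that precede $v$ in $\pi$ its \emph{predecessors}, and consider the run in which $e_v$ is the number of predecessors of $v$. Suppose that every vertex so far has been placed after all its predecessors. Then each placed neighbour of an unplaced vertex $v$ is a predecessor of $v$. Hence $v$ can be appended if and only if all its predecessors have been placed, and the first unplaced vertex of $\pi$ has this property. By induction, the run completes an ordering that agrees with $\pi$ on every edge.\qed
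\end{proof}

\begin{theorem}\label{thm:kernel}
For every fixed $r$, {\sc Max-$r$-Ordering-AA} has a kernel of size polynomial in $k$ with at most $2^{O(r\log r)}k$ variables.
\end{theorem}
\begin{proof}
Let $V'$ be the set of non-isolated vertices of $G_f$ and let $N=|V'|$. If $N\ge k/\gamma$, then the answer is {\sc Yes} by Theorem \ref{thm:main}. Otherwise, define $g$ on the orderings of $V'$ by appending the other variables in a fixed order and evaluating $f$. The function $g$ is $r$-local. By Lemma \ref{lem:enum}, it has the same maximum and mean as $f$.

It remains to represent $g$ with small weights. For an ordering $\pi$ of $V'$ and $T\subseteq V'$, let $\pi[T]$ list $T$ in the order $\pi$, followed by $V'\setminus T$ in a fixed reference order of $V'$. Put $g_S(\pi)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}g(\pi[T])$. This depends only on the order of $S$ in $\pi$, and $g=\sum_{S\subseteq V'}g_S$ by M\"obius inversion. A term of $g$ that misses a variable of $S$ contributes zero to $g_S$, so $g_S=0$ for $|S|>r$.

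If $\ex(g)<k$, then the nonnegative function $\max g-g$ has mean less than $k$, and all its values are less than $kN!$. In that case $|g_S|<K$ for all $S\neq\emptyset$, where $K=2^rkN!$. We compute the functions $g_S$ with $1\le|S|\le r$ and answer {\sc Yes} if this bound fails. Otherwise, for each $S$ with $2\le|S|\le r$ and each order $\tau$ of $S$, we output the constraint $\tau$ with weight $g_S(\tau)+K$. The new objective function differs from $g$ by a constant. The instance has fewer than $k/\gamma$ variables, $O(k^r)$ constraints and weights of $O(k\log(k+1))$ bits. The parameter is unchanged.\qed
\end{proof}

\begin{theorem}\label{thm:alg}
For every fixed $r\ge2$, {\sc Max-$r$-Ordering-AA} can be decided deterministically in time $2^{O(k)}+|{\cal I}|^{O(1)}$. It cannot be decided in time $2^{o(k)}|{\cal I}|^{O(1)}$ unless ETH fails.
\end{theorem}
\begin{proof}
Compute the kernel of Theorem \ref{thm:kernel} and its swap graph. If $\prod_v(d_v+1)\ge2^{C_rk}$, then the answer is {\sc Yes} by Theorem \ref{thm:main}. Otherwise, Lemma \ref{lem:enum} finds the optimum in time $2^{C_rk}k^{O(1)}$.

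Under ETH, {\sc Vertex Cover} has no algorithm that is subexponential in the number of vertices plus edges \cite{IPZ}. Karp's reduction \cite{Karp} to {\sc Feedback Arc Set} has linear size. So one cannot decide in time $2^{o(m)}$ whether a digraph with $m$ arcs has an acyclic subgraph with at least $s$ arcs. This question is trivial unless $\lceil m/2\rceil<s\le m$. In that range it is an instance of our problem with constraints of length two and $k=s-\lceil m/2\rceil\le m$.\qed
\end{proof}

\section{An Application of Lemma \ref{lem:sumfree} to Cardinality Constraints}\label{sec:card}

Fix integers $q,r\ge2$ and a rational $\delta>0$. Given integers $n_1,\ldots,n_q\ge\delta n$ with sum $n$, let $\Omega$ be the set of assignments $x\in\{1,\ldots,q\}^n$ that use each value $a$ exactly $n_a$ times. In this section, means and maxima are taken over $\Omega$.
\begin{quote}
{\sc Card-Max-$r$-CSP-AA}\\
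\emph{Instance:} The numbers $n_1,\ldots,n_q$, a sum $f$ of integer-valued functions of at most $r$ variables each, given by their tables, and a positive integer $k$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Is $\max f\ge\E f+k$?
\end{quote}
Examples include {\sc Max Bisection} and its analogues with $q$ parts. For $q=2$, Chen and Zhou \cite{CZ} reduced the problem to $O(k^2)$ variables, which gives running time exponential in $k^2$.

\begin{theorem}\label{thm:card}
Given an instance of {\sc Card-Max-$r$-CSP-AA}, in polynomial time we can either conclude that the answer is {\sc Yes}, or find a set $J$ of $O(k)$ variables whose values determine $f$ on $\Omega$. Hence the problem can be decided in time $2^{O(k)}|{\cal I}|^{O(1)}$. The implied constants depend on $q$, $r$ and $\delta$.
\end{theorem}
\begin{proof}
We may assume that $\delta n\ge4r$, as otherwise $J$ can consist of all variables. For a pair $e$ of variables, let $x^e$ be $x$ with the two values exchanged, and put $\partial_ef(x)=f(x)-f(x^e)$. Call $e$ \emph{inert} if $\partial_ef$ vanishes on $\Omega$. This can be tested in polynomial time by computing $\E[(\partial_ef)^2]$ term by term.

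The permutations of the variables that preserve $f$ on $\Omega$ form a group. So being equal or forming an inert pair is an equivalence relation. Let $J$ be the complement of a largest class. Two points of $\Omega$ that agree on $J$ differ by a permutation of that class, and so have the same value. Every variable lies in at least $|J|$ pairs that are not inert.

Let $e$ be such a pair. Choose a maximal family of disjoint pairs $e_1=e,e_2,\ldots,e_d$ for which $h=\partial_{e_d}\cdots\partial_{e_1}f$ is not identically zero on $\Omega$. The operators commute, and each annihilates the terms of $f$ that avoid its pair, so $d\le r$. By maximality, $h$ is invariant under exchanging any two variables outside $U=e_1\cup\cdots\cup e_d$. Thus, on $\Omega$, it is determined by the values on $U$. Every assignment to $U$ has probability at least $((\delta n-2r)/n)^{2r}\ge(\delta/2)^{2r}$. For uniform $x$, the value $h(x)$ is a signed sum of $2^{d-1}$ values of $\partial_ef$ at uniformly distributed points. Therefore
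\[
\Pr[\partial_ef(x)\ne0]\ge\varepsilon,\qquad\mbox{where }\varepsilon=2^{-r}(\delta/2)^{2r}.
\]

Now choose $x\in\Omega$ and a matching $m_1,\ldots,m_{\lfloor n/2\rfloor}$ of the variables, uniformly and independently. For a sign vector $\sigma$, let $F(\sigma)$ be the value of $f$ after exchanging in $x$ the pairs $m_i$ with $\sigma_i=-1$. Then $F$ is a sum of integer-valued functions of at most $r$ signs each. So it has degree at most $r$, and its Fourier coefficients are multiples of $2^{-r}$. It depends on $\sigma_i$ whenever $\partial_{m_i}f(x)\ne0$. The expected number of such $i$ is at least
\[
\lfloor n/2\rfloor\cdot\frac{|J|}{n-1}\cdot\varepsilon\ \ge\ \frac{\varepsilon|J|}2 .
\]
The mean of $F$, averaged over $x$, is $\E f$. Applying Lemma \ref{lem:sumfree} to $F$ and taking expectations, we obtain $\max f\ge\E f+\varepsilon|J|/(r2^{r+2})$.

Thus the answer is {\sc Yes} unless $|J|<r2^{r+2}k/\varepsilon$. In the remaining case, we extend each of the $q^{|J|}$ assignments on $J$ to a point of $\Omega$, where this is possible, and evaluate $f$.\qed
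\end{proof}

\section{Open Problems}\label{sec:open}

The algorithm of Theorem \ref{thm:alg} is a decision procedure: when it answers {\sc Yes} on the strength of Theorem \ref{thm:main}, it does not exhibit an ordering. Can an ordering of value at least $\E f+k$ be found deterministically within the same time bound?

The constant in the kernel is $2^{O(r\log r)}$, whereas our bound on $C_r$ is $2^{O(r^3\log r)}$. The loss occurs in Lemma \ref{lem:survive}, and we do not know whether it is necessary.

Finally, the logarithm in (\ref{eq:main}) is what the algorithm needs, but it may not be the true rate of growth. Is there, for every $r$, an $\alpha>0$ such that $\ex(f)=\Omega(\sum_vd_v^{\alpha})$ for all $r$-local functions $f$?

\begin{thebibliography}{99}

\bibitem{BFKKT} H.L. Bodlaender, F.V. Fomin, A.M.C.A. Koster, D. Kratsch and D.M. Thilikos. A note on exact algorithms for vertex ordering problems on graphs. Theory Comput. Syst. 50, 2012.

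\bibitem{CZ} X. Chen and Y. Zhou. Parameterized algorithms for constraint satisfaction problems above average with global cardinality constraints. Proc. SODA 2017.

\bibitem{CFG} R. Crowston, M. Fellows, G. Gutin, M. Jones, F. Rosamond, S. Thomass\'e and A. Yeo. Simultaneously satisfying linear equations over $\mathbb F_2$: MaxLin2 and Max-$r$-Lin2 parameterized above average. Proc. FSTTCS 2011.

\bibitem{FI} Y. Filmus and F. Ihringer. Boolean constant degree functions on the slice are juntas. Discrete Math. 342, 2019.

\bibitem{GHMRC} V. Guruswami, J. H{\aa}stad, R. Manokaran, P. Raghavendra and M. Charikar. Beating the random ordering is hard: every ordering CSP is approximation resistant. SIAM J. Comput. 40, 2011.

\bibitem{GZ} V. Guruswami and Y. Zhou. Approximating bounded occurrence ordering CSPs. Proc. APPROX 2012.

\bibitem{GIMY} G. Gutin, L. van Iersel, M. Mnich and A. Yeo. Every ternary permutation constraint satisfaction problem parameterized above average has a kernel with a quadratic number of variables. J. Comput. Syst. Sci. 78, 2012.

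\bibitem{GKMY} G. Gutin, E.J. Kim, M. Mnich and A. Yeo. Betweenness parameterized above tight lower bound. J. Comput. Syst. Sci. 76, 2010.

\bibitem{GKSY} G. Gutin, E.J. Kim, S. Szeider and A. Yeo. A probabilistic approach to problems parameterized above or below tight bounds. J. Comput. Syst. Sci. 77, 2011.

\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? J. Comput. Syst. Sci. 63, 2001.

\bibitem{Karp} R.M. Karp. Reducibility among combinatorial problems. In Complexity of Computer Computations, Plenum Press, 1972.

\bibitem{KG} E.J. Kim and D. Gon\c{c}alves. On exact algorithms for the permutation CSP. Theor. Comput. Sci. 511, 2013.

\bibitem{KW} E.J. Kim and R. Williams. Improved parameterized algorithms for above average constraint satisfaction. Proc. IPEC 2011.

\bibitem{MMZ} K. Makarychev, Y. Makarychev and Y. Zhou. Satisfiability of ordering CSPs above average is fixed-parameter tractable. Proc. FOCS 2015, 975--993.

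\bibitem{Mak26} Y. Makarychev. Approximation algorithms for satisfiable and nearly satisfiable ordering CSPs. arXiv:2603.30020, 2026.

\bibitem{MT} U. Manber and M. Tompa. The effect of number of Hamiltonian paths on the complexity of a vertex-coloring problem. SIAM J. Comput. 13, 1984.

\bibitem{NS} N. Nisan and M. Szegedy. On the degree of Boolean functions as real polynomials. Comput. Complexity 4, 1994.

\bibitem{SV} M. Santha and U.V. Vazirani. Generating quasi-random sequences from semi-random sources. J. Comput. Syst. Sci. 33, 1986.

\end{thebibliography}

\end{document}
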